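\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Hasse failures for Markoff type cubic surfaces]{A short proof of Mishra's bound on Hasse failures for Markoff type cubic surfaces}
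\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mishra proved that the surface $x^2+y^2+z^2-xyz=a$ violates the integral Hasse principle for only $O_\eps(A/(\log A)^{2-\eps})$ integers $|a|\le A$. We give a short proof that avoids the circle method, smooth weights and high moments of the singular series. Its only non-elementary input is Weil's bound for Kloosterman sums to prime modulus. It also replaces $(\log A)^\eps$ by a power of $\log\log A$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $M(x,y,z):=x^2+y^2+z^2-xyz$. This paper is about integral points on the Markoff type surfaces
\begin{equation}\label{eq:family}
U_a:\ M(x,y,z)=a,\qquad a\in\Z.
\end{equation}
Call $a$ \emph{admissible} if \eqref{eq:family} is soluble in $\Z_p$ for every prime $p$; real solutions always exist. The \emph{integral Hasse principle} fails for $U_a$ when $a$ is admissible and \eqref{eq:family} has no solution in $\Z$. Write $\cE(A)$ for the set of such $a$ with $|a|\le A$.

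Ghosh and Sarnak \cite{GS} showed that $a$ is admissible unless $a\equiv3\pmod 4$ or $a\equiv\pm3\pmod 9$, and that
\[
\sqrt{A}(\log A)^{-1/2}\ll\#\cE(A)=o(A).
\]
Mishra \cite[Theorem 1.1]{Mis} sharpened the upper bound to $O_\eps(A/(\log A)^{2-\eps})$. Our purpose is to give a simpler proof of that theorem, which comes out in a slightly stronger form.

\begin{theorem}\label{thm:main}
For $A\ge3$,
\[
\#\cE(A)\ll\frac{A(\log\log A)^{10}}{(\log A)^2}.
\]
In particular, $\#\cE(A)\ll_\eps A/(\log A)^{2-\eps}$ for every $\eps>0$ and $A\ge2$.
\end{theorem}

There are $\gg A/\log A$ primes up to $A$, so we also recover \cite[Corollary 1.2]{Mis}.

\begin{corollary}
Fix $c\in\Z$. The primes $p$ for which $U_{p+c}$ fails the integral Hasse principle have relative density zero.
\end{corollary}

The algebraic sources of failure were examined by Loughran and Mitankin \cite{LM} and by Colliot-Th\'el\`ene, Wei and Xu \cite{CWX}, who showed that the Brauer--Manin obstruction does not account for all of $\cE(A)$. The computations in \cite{GS} suggest that $\#\cE(A)$ grows like $A^\theta$ for some $\theta\in(1/2,1)$.

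Like \cite{GS} and \cite{Mis}, we count representations of $a$ in which $z$ is small, and we bound the mean square difference between this count and an approximate singular series. From \cite{Mis} we take the relative sizes of $x,y,z$, the divisor argument for the diagonal terms, and the use of $\gcd(z_1^2-4,z_2^2-4)$ to control the tail of a singular series. The additive form of the approximation comes, through \cite{Mis}, from Wang \cite{Wang}. Three changes shorten the proof.

First, the non-diagonal terms are handled in \cite{GS} and \cite{Mis} by Kloosterman's circle method, for which \cite{Mis} needs a uniform version of \cite{HB96}, proved in an appendix by Wang. We observe instead that $M(x_1,y_1,z_1)=M(x_2,y_2,z_2)$ becomes \emph{linear} in $x_1$ once $x_1+x_2$ is fixed. The equation is then a divisibility condition, and expanding this condition in Ramanujan sums produces the singular series directly. Reducing a quaternary equation to a congruence and then to Kloosterman sums is a classical device in the additive divisor problem; compare \cite{Est,HB79}.

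Second, we count points in a union of rectangles, chosen so that the real density is essentially independent of $a$. An upper bound for the second moment is all we need, so every count may be enlarged to a count over a box. No analysis of real densities is required.

Third, we keep in the singular series only moduli free of primes exceeding $(\log A)^6$. Rankin's trick then bounds it from below for \emph{every} admissible $a$. This replaces the approximate inverse and the high moments of \cite[\S4]{Mis}. Comparison with a short Euler product is familiar from ternary additive problems \cite{Vau}, and finite products of local densities also appear in \cite{GS}.

Besides textbook facts (quadratic Gauss sums, Hensel's lemma, the divisor bound and Mertens' estimates), we use only Weil's bound \cite{Weil}: if $p$ is prime, $c,d\in\Z$ and $p\nmid d$, then
\begin{equation}\label{eq:weil}
\Big|\sum_{b\in(\Z/p\Z)^\times}e^{2\pi i(db+cb^{-1})/p}\Big|\le2\sqrt p.
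\end{equation}

\subsection{Structure of the paper}
Section \ref{sec:prelim} sets up the variance and estimates the complete sums that occur. The variance is bounded in Section \ref{sec:var}, where the key step is Proposition \ref{prop:key}. Section \ref{sec:small} bounds the approximate singular series from below, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\subsection{Notation}
From now on $A$ is sufficiently large. Implied constants depend at most on $\eps$. We write $(m,n)$ for the greatest common divisor, $\tau$ for the divisor function, $\|f\|$ for $\sup|f|$, and $e_m(n)$ for $e^{2\pi in/m}$. A starred sum runs over reduced residues. The Ramanujan sum $c_m(n):=\sum^*_{b\bmod m}e_m(bn)$ is real, is multiplicative in $m$, and satisfies
\begin{equation}\label{eq:ram}
\sum_{m\mid q}c_m(n)=q\,\one_{q\mid n}\qquad(q\ge1).
\end{equation}

\section{Preliminaries}\label{sec:prelim}

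\subsection{The approximate variance}
Put
\[
W:=A^{1/1000},\quad H:=\lceil A^{1/2}W^{-11}\rceil,\quad Q:=A^{1/2}W^4,\quad K:=W^{1/4},\quad P:=(\log A)^6,
\]
and let
\[
J:=\Z\cap(W^6,W^7],\qquad \ell:=\sum_{j\in J}\frac1j\asymp\log A.
\]
Let $\cR$ be the union of the disjoint rectangles
\[
\cR(j,z):=\Big\{(x,y,z):\ x,y\in\Z,\ |x|\le\frac{A}{jzH},\ jH<y\le(j+1)H\Big\},\qquad j,z\in J.
\]
On $\cR(j,z)$ we have
\begin{equation}\label{eq:sizes}
WA^{1/2}\le jzH<yz\le2W^3A^{1/2},\qquad |x|\le A^{1/2}/W,\qquad y\le2A^{1/2}/W^4,
\end{equation}
and $|xyz|\le(1+1/j)A$. Hence $|M|\le A':=(1+1/W)A$ on $\cR$, and
\[
r(a):=\#\{\bx\in\cR: M(\bx)=a\}
\]
vanishes for $|a|>A'$. Let $\cM$ be the set of positive integers $m\le K$ with no prime factor exceeding $P$. Define
\[
s_m(a):=\frac1{m^3}\sum_{\bx\bmod m}c_m(M(\bx)-a),\qquad s(a):=\sum_{m\in\cM}s_m(a),
\]
and
\begin{equation}\label{eq:var}
\Var(A):=\sum_{|a|\le A'}\big(r(a)-\ell^2s(a)\big)^2.
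\end{equation}

\subsection{Local densities}
Clearly $\|s_m\|\le m$. By the Chinese remainder theorem $s_m(a)$ is multiplicative in $m$, and \eqref{eq:ram} gives
\begin{equation}\label{eq:density}
\sum_{i=0}^ks_{p^i}(a)=p^{-2k}\#\{\bx\bmod p^k: M(\bx)\equiv a\bmod p^k\}.
\end{equation}
In any commutative ring, a zero of $\nabla M=(2x-yz,\,2y-xz,\,2z-xy)$ satisfies
\begin{equation}\label{eq:crit}
xyz=2x^2=2y^2=2z^2,\qquad 2x(x-2)(x+2)=0,
\end{equation}
the last equation because $8x=4yz=x^2yz=2x^3$. In a field of characteristic other than $2$, it follows that $M(x,y,z)=x^2\in\{0,4\}$. The Hessian determinant $8-2(x^2+y^2+z^2+xyz)$ at such a point is $8-10x^2\in\{8,-32\}$, which is non-zero.

The sums $s_{p^k}(a)$ are studied in detail in \cite[Appendix B]{GS}. We need only an upper bound, which is quick to prove.

\begin{lemma}\label{lem:local}
We have $\|s_p\|\ll p^{-1}$, and $\|s_{p^k}\|\ll p^{-k/2}$ for $k\ge2$.
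\end{lemma}

\begin{proof}
For the first bound we may take $p\ge5$. If $z^2\not\equiv4,a\pmod p$, then $x^2-zxy+y^2\equiv a-z^2$ is a smooth affine conic with $p\pm1$ points. There are at most four other residues $z$, and each gives at most $2p$ points. Now apply \eqref{eq:density}.

Let $k\ge2$, $i:=\lfloor k/2\rfloor$ and $p\nmid b$. It suffices to show that the mean of $e_{p^k}(bM)$ over $(\Z/p^k\Z)^3$ is $O(p^{-3k/2})$. Since $3i\ge k$,
\[
M(\bx+p^i\bu)\equiv M(\bx)+p^i\,\nabla M(\bx)\cdot\bu+p^{2i}D_{\bx}(\bu)\pmod{p^k},
\]
where $D_\bx$ is the quadratic part of the Taylor expansion at $\bx$. Consider the mean of $e_{p^k}(bM(\bx+p^i\bu))$ over $\bu$. Translating $\bu$ by $p^{k-2i}\Z^3$ shows that it vanishes unless $\nabla M(\bx)\equiv\bzero\pmod{p^i}$. In that case it is $O(p^{-3(k-2i)/2})$. This is trivial if $k$ is even or $p=2$, and otherwise the mean is a normalized Gauss sum modulo $p$ for the non-degenerate ternary form $D_\bx$.

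It remains to check that $\nabla M$ vanishes at only $O(1)$ of the $p^{3i}$ classes $\bx\bmod p^i$. Any two of $x,x-2,x+2$ have greatest common divisor dividing $4$. So \eqref{eq:crit} forces $p^i$ to divide one of $32x$, $32(x-2)$, $32(x+2)$. This leaves $O(1)$ classes for $x$, and likewise for $y$ and $z$.
\end{proof}

Next put
\[
\rho(m):=\sideset{}{^*}\sum_{b\bmod m}\Big|\frac1{m^3}\sum_{\bx\bmod m}e_m(bM(\bx))\Big|^2\ge0.
\]
Opening the Ramanujan sums and using orthogonality, we find
\begin{gather}
\frac1{m^3}\sum_{\bx\bmod m}s_m(M(\bx))=\frac1{m^6}\sum_{\bx_1,\bx_2\bmod m}c_m(M(\bx_1)-M(\bx_2))=\rho(m),\label{eq:rho1}\\
\frac1{mn}\sum_{a\bmod mn}s_m(a)s_n(a)=\one_{m=n}\,\rho(m).\label{eq:rho2}
\end{gather}
In particular $\rho(m)\le\|s_m\|^2$, so Lemma \ref{lem:local} gives
\begin{equation}\label{eq:tail}
\sum_{m\ge1}m^{1/3}\rho(m)\le\prod_p\big(1+O(p^{-4/3})\big)\ll1.
\end{equation}

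We also need sums in which $z_1,z_2$ are fixed. For $\bv=(x_1,y_1,x_2,y_2)$ and $\bh\in\Z^4$, let
\[
G(\bv):=M(x_1,y_1,z_1)-M(x_2,y_2,z_2),\qquad
S_{z_1,z_2}(m,\bh):=\frac1{m^4}\sum_{\bv\bmod m}c_m(G(\bv))\,e_m(\bh\cdot\bv),
\]
and let $\beta(m):=\max_\bh|S_{z_1,z_2}(m,\bh)|$. By the Chinese remainder theorem $\beta$ is multiplicative. As is usual for quadratic forms (compare \cite{HB96}), we use Weil's bound at good primes and a crude bound elsewhere.

\begin{lemma}\label{lem:beta}
Let $z_1,z_2\in J$ be distinct, and put $d_i:=z_i^2-4$ and $g:=(d_1,d_2)$. Then
\[
\sum_{m\le Q}m^{1/2}\beta(m)\ll A^\eps g^{1/2}.
\]
\end{lemma}

\begin{proof}
For $(b,m)=1$, expanding the square gives
\[
\Big|\sum_{x,y\bmod m}e_m\big(b(x^2-z_ixy+y^2)+hx+h'y\big)\Big|^2
\le m^2\,\#\{u,v\bmod m:\ 2u\equiv z_iv,\ 2v\equiv z_iu\}.
\]
The two congruences imply $d_iv\equiv0$, so they have at most $2(m,d_i)$ solutions. Summing trivially over $b$, we get
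\begin{equation}\label{eq:crude}
\beta(m)\le2m^{-1}(m,d_1)^{1/2}(m,d_2)^{1/2}.
\end{equation}
The sum in the lemma is at most $\prod_{p\le Q}E_p$, where $E_p:=\sum_{k\ge0}p^{k/2}\beta(p^k)$. Put $\Delta:=2d_1d_2|d_1-d_2|$, so that $1\le\Delta\le A$.

Suppose $p\nmid\Delta$. Modulo $p$, the polynomial $G$ is a non-degenerate quaternary form plus the non-zero constant $d_1-d_2$. Diagonalize the form and complete the squares. The four Gauss sums have product $\pm p^2$, with a sign independent of $b$. Thus, for some $c\in\Z$,
\[
S_{z_1,z_2}(p,\bh)=\pm p^{-2}\sideset{}{^*}\sum_{b\bmod p}e_p\big((d_1-d_2)b+cb^{-1}\big).
\]
Hence $\beta(p)\le2p^{-3/2}$ by \eqref{eq:weil}. Using \eqref{eq:crude} for $k\ge2$, we obtain $E_p=1+O(1/p)$.

Suppose instead that $\nu:=\ord_p\Delta\ge1$, and let $\gamma:=\ord_pg$. Then $(p^k,d_1)(p^k,d_2)\le p^{\gamma+\min(k,\nu)}$, so \eqref{eq:crude} gives
\[
E_p\le2p^{\gamma/2}\sum_{k\ge0}p^{-\max(0,k-\nu)/2}\le2(\nu+4)p^{\gamma/2}\le(\nu+1)^4p^{\gamma/2}.
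\]
Altogether $\prod_{p\le Q}E_p\ll(\log Q)^{O(1)}\tau(\Delta)^4g^{1/2}$.
\end{proof}

\subsection{Averages over residue classes}

\begin{lemma}\label{lem:equi}
For $m\le K$, $c\in\Z$ and $\mathbf c\in\Z^3$,
\[
\sum_{\substack{z\in J\\ z\equiv c\bmod m}}\frac1z=\frac{\ell}{m}\Big(1+O\Big(\frac mW\Big)\Big),\qquad
\sum_{\substack{\bx\in\cR\\ \bx\equiv\mathbf c\bmod m}}1=\frac{2A\ell^2}{m^3}\Big(1+O\Big(\frac mW\Big)\Big).
\]
\end{lemma}

\begin{proof}
Since $1/z$ is decreasing, the values of the first sum at any two residues $c$ differ by at most $W^{-6}$. This gives the first estimate. Both sides of $\cR(j,z)$ have length at least $W$, so it contains $\frac{2A}{jzm^2}(1+O(m/W))$ points with $x,y$ in given classes modulo $m$. Sum this over $j$ and over $z$ in a given class.
\end{proof}

\begin{proposition}\label{prop:series}
Let $\fS(z_1,z_2):=\sum_{m\le Q}S_{z_1,z_2}(m,\bzero)$. Then
\[
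\sum_{\substack{z_1,z_2\in J\\ z_1\ne z_2}}\frac{\fS(z_1,z_2)}{z_1z_2}=\ell^2\sum_{m\le K}\rho(m)+O(1).
\]
\end{proposition}

\begin{proof}
As a function of $z_1$ and $z_2$, the sum $S_{z_1,z_2}(m,\bzero)$ has period $m$, is bounded by $m$, and has mean $\rho(m)$ by \eqref{eq:rho1}. Restoring the terms $z_1=z_2$ costs $O(m/W)$. So by Lemma \ref{lem:equi}, each $m\le K$ contributes $\ell^2(\rho(m)+O(m^2/W))$. These errors total $O(\ell^2K^3/W)=O(1)$.

By Lemma \ref{lem:beta}, the moduli $m>K$ contribute
\[
\ll A^\eps K^{-1/2}\sum_{z_1,z_2\in J}\frac{(d_1,d_2)^{1/2}}{z_1z_2}.
\]
We have $(d_1,d_2)^{1/2}\le(d_1,z_2-2)+(d_1,z_2+2)$ and $\sum_{n\le A}(d_1,n)/n\ll\tau(d_1)\log A$. The contribution is therefore $O(A^{2\eps}K^{-1/2})$, which is $O(1)$ for small $\eps$.
\end{proof}

\section{Variance analysis}\label{sec:var}

\begin{theorem}\label{thm:var}
We have $\Var(A)\ll A\ell^2$.
\end{theorem}

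Opening the square in \eqref{eq:var} gives $\Var(A)=\Sigma_1-2\ell^2\Sigma_2+\ell^4\Sigma_3$, with
\[
\Sigma_1:=\sum_ar(a)^2,\qquad \Sigma_2:=\sum_{\bx\in\cR}s(M(\bx)),\qquad \Sigma_3:=\sum_{|a|\le A'}s(a)^2.
\]

\subsection{The three sums}
The function $s_ms_n$ has period $mn$ and is bounded by $mn$. By \eqref{eq:rho2} and \eqref{eq:tail},
\begin{equation}\label{eq:S3}
\Sigma_3=2A'\sum_{m\in\cM}\rho(m)+O(K^6)=2A\sum_{m\in\cM}\rho(m)+O(A/W).
\end{equation}
By Lemma \ref{lem:equi} and \eqref{eq:rho1},
\begin{equation}\label{eq:S2}
\Sigma_2=2A\ell^2\sum_{m\in\cM}\big(\rho(m)+O(m^2/W)\big)=2A\ell^2\sum_{m\in\cM}\rho(m)+O(A).
\end{equation}

The sum $\Sigma_1$ counts pairs $\bx_1,\bx_2\in\cR$ with $M(\bx_1)=M(\bx_2)$. For the diagonal pairs, those with $z_1=z_2=z$, we argue as in \cite[Lemma 3.2]{Mis}. The equation reads
\[
(y_1z-2x_1)^2-(y_2z-2x_2)^2=(z^2-4)(y_1^2-y_2^2),
\]
and $y_iz-2x_i>0$ by \eqref{eq:sizes}. If $y_1=y_2$, then $x_1=x_2$, which gives $\#\cR\ll A\ell^2$ pairs. If $y_1\ne y_2$, then the right side is non-zero, and the divisor bound leaves $O(A^\eps)$ choices for $x_1,x_2$. By \eqref{eq:sizes} there are $O(W^7\cdot A/W^8)=O(A/W)$ triples $z,y_1,y_2$. Hence there are $O(A\ell^2)$ diagonal pairs in all.

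We count the other pairs two rectangles at a time. Put $\kappa:=(1-2W^{-2})^{-1}$.

\begin{proposition}\label{prop:key}
Let $j_1,j_2,z_1,z_2\in J$ with $z_1\ne z_2$. The number $\mathcal N$ of solutions of $M(\bx_1)=M(\bx_2)$ with $\bx_i\in\cR(j_i,z_i)$ satisfies
\[
\mathcal N\le\frac{2\kappa A\,\fS(z_1,z_2)}{j_1j_2z_1z_2}+O(A^{4/5}).
\]
\end{proposition}

\begin{proof}
For $\bw=(t,y_1,y_2)$, put
\[
q=q(\bw):=y_1z_1+y_2z_2-2t,\qquad N=N(\bw):=y_1^2+z_1^2-M(t,y_2,z_2).
\]
Then, identically in $x$,
\begin{equation}\label{eq:linear}
G(x,y_1,t-x,y_2)=N-qx.
\end{equation}
Let $n_i:=j_iz_iH$ and $T:=A/n_1+A/n_2$, and consider the box
\[
\cB:=\{\bw\in\Z^3:\ |t|\le T,\ j_iH<y_i\le(j_i+1)H\text{ for }i=1,2\}.
\]
By \eqref{eq:sizes} we have $T\le(n_1+n_2)/W^2$, each side of $\cB$ contains at most $Q$ integers, and
\[
(n_1+n_2)/\kappa\le q\le Q\qquad\text{on }\cB.
\]
A solution counted by $\mathcal N$ gives the point $\bw=(x_1+x_2,y_1,y_2)\in\cB$, and $N=qx_1$ by \eqref{eq:linear}. So $q\mid N$, and $\bw$ determines the solution. Therefore
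\begin{equation}\label{eq:upper}
\mathcal N\le\frac{\kappa}{n_1+n_2}\sum_{\bw\in\cB}q\,\one_{q\mid N}.
\end{equation}

By \eqref{eq:ram}, on $\cB$ we have $q\,\one_{q\mid N}=\sum_{m\le Q}F_m(\bw)$, where
\[
F_m(\bw):=\one_{m\mid q}\,c_m(N)=\frac1m\sum_{x\bmod m}c_m(N-qx).
\]
The function $F_m$ on $\Z^3$ is periodic modulo $m$. By \eqref{eq:linear}, its Fourier coefficient at $\bh=(h_0,h_1,h_2)$ is
\[
\frac1{m^3}\sum_{\bw\bmod m}F_m(\bw)e_m(\bh\cdot\bw)=S_{z_1,z_2}\big(m,(h_0,h_1,h_0,h_2)\big).
\]
Fourier inversion now gives
\[
\Big|\sum_{\bw\in\cB}F_m(\bw)-\#\cB\cdot S_{z_1,z_2}(m,\bzero)\Big|
\le\beta(m)\sum_{\substack{\bh\bmod m\\ \bh\not\equiv\bzero}}\Big|\sum_{\bw\in\cB}e_m(\bh\cdot\bw)\Big|.
\]
For any interval $I$ we have $\sum_{h=1}^{m-1}|\sum_{w\in I}e_m(hw)|\ll m\log 2m$. For $m\le Q$, the right side above is thus $O(\beta(m)\cdot m\log Q\cdot(Q\log Q)^2)$. This also absorbs the cost of replacing $\#\cB$ by $2TH^2$, as the two differ by at most $H^2\le Q^2$. By Lemma \ref{lem:beta} and the bound $g^{1/2}\le W^7$, we have $\sum_{m\le Q}m\beta(m)\ll A^\eps Q^{1/2}W^7$. Hence
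\[
\sum_{\bw\in\cB}q\,\one_{q\mid N}=2TH^2\,\fS(z_1,z_2)+O(A^\eps Q^{5/2}W^7).
\]
Insert this in \eqref{eq:upper}. The proposition follows because
\[
\frac{TH^2}{n_1+n_2}=\frac{AH^2}{n_1n_2}=\frac{A}{j_1j_2z_1z_2},\qquad
\frac{Q^{5/2}W^7}{n_1+n_2}\le A^{3/4}W^{16}=A^{0.766}.\qedhere
\]
\end{proof}

We sum this bound over the at most $W^{28}$ choices of $j_1,j_2,z_1,z_2$, apply Proposition \ref{prop:series}, and add the diagonal pairs. Since $W^{28}A^{4/5}\le A$, $\kappa=1+O(W^{-2})$ and $\sum_m\rho(m)\ll1$, we obtain
\begin{equation}\label{eq:S1}
\Sigma_1\le2A\ell^4\sum_{m\le K}\rho(m)+O(A\ell^2).
\end{equation}

\subsection{Proof of Theorem \ref{thm:var}}
Every $m\le P$ belongs to $\cM$. So \eqref{eq:S3}, \eqref{eq:S2} and \eqref{eq:S1} give
\[
\Var(A)\le2A\ell^4\sum_{m>P}\rho(m)+O(A\ell^2).
\]
By \eqref{eq:tail}, the last sum is $O(P^{-1/3})=O(\ell^{-2})$.\qed

\section{A small value estimate}\label{sec:small}

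With our choice of moduli, $s(a)$ is never very small at an admissible $a$.

\begin{theorem}\label{thm:small}
Uniformly for admissible $a\in\Z$, we have $s(a)\gg(\log\log A)^{-5}$.
\end{theorem}

\begin{proof}
Let $\sigma_p(a):=\sum_{k\ge0}s_{p^k}(a)$, the limit of \eqref{eq:density} as $k\to\infty$. The series converges absolutely by Lemma \ref{lem:local}. Put $\theta:=1/\log P\le1/4$, so that $p^\theta\le e$ for $p\le P$. The terms $s_m(a)$ of the expanded product $\prod_{p\le P}\sigma_p(a)$ that are missing from $s(a)$ all have $(m/K)^\theta>1$. Hence, by Lemma \ref{lem:local},
\[
\Big|s(a)-\prod_{p\le P}\sigma_p(a)\Big|\le K^{-\theta}\prod_{p\le P}\sum_{k\ge0}p^{k\theta}\|s_{p^k}\|
\le K^{-\theta}\prod_{p\le P}\Big(1+O\Big(\frac1p\Big)\Big).
\]
The last product is $(\log P)^{O(1)}$, while $\theta\log K\gg\log A/\log\log A$. So the right side is $O(1/\log A)$, and it suffices to prove that
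\begin{equation}\label{eq:product}
\prod_{p\le P}\sigma_p(a)\gg(\log P)^{-5}.
\end{equation}

For $p\ge5$, the smooth conics in the proof of Lemma \ref{lem:local} supply at least $(p-4)(p-1)$ non-singular solutions of $M\equiv a\pmod p$. Hensel's lemma gives $\sigma_p(a)\ge(1-4/p)(1-1/p)$. By Mertens' estimate, the product of these factors over $5\le p\le P$ is $\gg(\log P)^{-5}$.

Let $p\in\{2,3\}$. Every $a_0$ in the compact set $M(\Z_p^3)$ is the value of $M$ at a point $(x_0,y_0,z_0)\in\Z_p^3$ where $\nabla M\ne\bzero$. Indeed, the only critical values are $0$ and $4$, and for these we may take $(3,3,3)$ and $(2,0,0)$. By symmetry, suppose that $f:=\ord_p(2x_0-y_0z_0)$ is finite. By Hensel's lemma, $M(x,y,z)=a$ has a root $x\in\Z_p$ whenever $(y,z,a)\equiv(y_0,z_0,a_0)\pmod{p^{2f+1}}$. Thus $\sigma_p(a)\ge p^{-4f-2}$ for all integers $a$ in a neighbourhood of $a_0$. Finitely many such neighbourhoods cover $M(\Z_p^3)$, so $\sigma_p(a)\gg1$ for admissible $a$. This proves \eqref{eq:product}.
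\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Both bounds are trivial for bounded $A$, so let $A$ be large. Each $a\in\cE(A)$ is admissible and has $r(a)=0$. Theorems \ref{thm:small} and \ref{thm:var} therefore give
\[
\#\cE(A)\,\frac{\ell^4}{(\log\log A)^{10}}\ll\sum_{a\in\cE(A)}\big(\ell^2s(a)\big)^2\le\Var(A)\ll A\ell^2.
\]
Since $\ell\asymp\log A$, the theorem follows.\qed

\begin{thebibliography}{CTWX20}

\bibitem[CTWX20]{CWX}
J.-L. Colliot-Th\'el\`ene, D. Wei and F. Xu, \emph{Brauer--Manin obstruction for Markoff surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020), 1257--1313.

\bibitem[Est31]{Est}
T. Estermann, \emph{\"Uber die Darstellungen einer Zahl als Differenz von zwei Produkten}, J. Reine Angew. Math. \textbf{164} (1931), 173--182.

\bibitem[GS22]{GS}
A. Ghosh and P. Sarnak, \emph{Integral points on Markoff type cubic surfaces}, Invent. Math. \textbf{229} (2022), 689--749.

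\bibitem[HB79]{HB79}
D. R. Heath-Brown, \emph{The fourth power moment of the Riemann zeta function}, Proc. London Math. Soc. (3) \textbf{38} (1979), 385--422.

\bibitem[HB96]{HB96}
D. R. Heath-Brown, \emph{A new form of the circle method, and its application to quadratic forms}, J. Reine Angew. Math. \textbf{481} (1996), 149--206.

\bibitem[LM21]{LM}
D. Loughran and V. Mitankin, \emph{Integral Hasse principle and strong approximation for Markoff surfaces}, Int. Math. Res. Not. IMRN (2021), no. 18, 14086--14122.

\bibitem[Mis24]{Mis}
H. Mishra, \emph{Integral Hasse principle for Markoff type cubic surfaces}, with an appendix by V. Y. Wang, arXiv:2408.06846.

\bibitem[Vau80]{Vau}
R. C. Vaughan, \emph{A ternary additive problem}, Proc. London Math. Soc. (3) \textbf{41} (1980), 516--532.

\bibitem[Wan23]{Wang}
V. Y. Wang, \emph{Prime Hasse principles via Diophantine second moments}, arXiv:2304.08674.

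\bibitem[Wei48]{Weil}
A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\end{thebibliography}

\end{document}
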